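# The fundamental pro-groupoid of an arbitrary affine 2-scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu and Johnson-Freyd proved that torsors under discrete groupoids in a "good" commutative 2-ring are classified by a pro-groupoid. We show that every commutative 2-ring, and more generally every presentably symmetric monoidal ∞-category, has a pro-groupoid classifying torsors under all discrete groups. We give an exact formula for torsors under arbitrary groupoids, and a necessary and sufficient condition for their pro-representability. The condition holds whenever there is a zero object. For schemes, algebraic stacks and connective ring spectra we identify the pro-groupoid with the étale fundamental pro-groupoid, without profinite completion. This answers a question of Chirvasitu and Johnson-Freyd.

## 1. Introduction

A *tensor category* will mean a presentable symmetric monoidal ∞-category whose tensor product preserves colimits in each variable. A *tensor functor* is a colimit-preserving symmetric monoidal functor. The tensor categories that are ordinary categories are the *commutative 2-rings* of [CJF].

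Write $\mathcal S$ for the ∞-category of spaces and $\mathrm{Gpd}$ for the (2,1)-category of small groupoids. For a tensor category $\mathcal C$ and $G\in\mathrm{Gpd}$, put
$$T_{\mathcal C}(G)=\{\text{tensor functors }\mathrm{Fun}(G,\mathcal S)\to\mathcal C\}.$$
This is also the space of $\mathcal C$-linear tensor functors $\mathrm{Fun}(G,\mathcal C)\to\mathcal C$. For a 2-ring, $T_{\mathcal C}$ is the functor called $\pi_1(\mathcal C)$ in [CJF]. A functor is *pro-representable* if it is a small filtered colimit of corepresentable functors.

### Previous results

* Chirvasitu and Johnson-Freyd [CJF, Theorem 4.2.16] prove that $T_{\mathcal C}$ and its restriction to finite groupoids are pro-representable when $\mathcal C$ is a *good* 2-ring. This means that coproducts of cocommutative coalgebras in $\mathcal C$ are disjoint and stable under pullback. For modules over a ring they identify the restriction to finite groupoids. They identify the whole functor when the ring is a field, and ask whether that result holds for all rings [CJF, Remark 5.1.6].
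* Mathew [M, §6] attaches profinite Galois groupoids to stable tensor categories and computes the Galois groupoid of a connective ring spectrum. Brandenburg [B, Corollary 5.5.11] identifies categorical and geometric torsors over schemes for finite groups.
* Keidar [K, §4.1] proves pro-representability on any small class of truncated spaces that is closed under finite limits and satisfies dualizability and affineness hypotheses. This includes finite groupoids when $\mathcal C$ is semiadditive. The dualizability hypothesis excludes all infinite discrete groups for modules over a nonzero ring.
* Stefanich [St] proves Tannaka duality for quasi-compact geometric stacks with affine diagonal, and a version for connective complexes when the diagonal is quasi-affine. This does not cover $B\Gamma$ for an infinite discrete group $\Gamma$, whose diagonal is not quasi-compact.

### New results

The first theorem has no hypothesis on $\mathcal C$ or on $G$.

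**Theorem A.** *Every tensor category $\mathcal C$ has a canonical pro-groupoid $\Pi(\mathcal C)$, a pro-set $\mathrm{Comp}(\mathcal C)$, and a map $\Pi(\mathcal C)\to\mathrm{Comp}(\mathcal C)$, such that naturally in $G\in\mathrm{Gpd}$*
$$T_{\mathcal C}(G)\simeq \mathrm{Hom}(\Pi(\mathcal C),G)\times_{\mathrm{Hom}(\Pi(\mathcal C),\,\pi_0G)}\mathrm{Hom}(\mathrm{Comp}(\mathcal C),\pi_0G).$$
*In particular, $T_{\mathcal C}(B\Gamma)\simeq\mathrm{Hom}(\Pi(\mathcal C),B\Gamma)$ for every discrete group $\Gamma$.*

For a set $I$, let $\underline I=\coprod_I\mathbf 1$, with its standard coalgebra structure. As recalled below, $T_{\mathcal C}(I)$ is the set of *partitions* $\mathbf 1=\coprod_{i\in I}e_i$ with $e_i\otimes e_j$ initial for $i\ne j$. The coproduct of the maps $e_i\to\mathbf 1$ is a coalgebra map $\mathbf 1\to\underline I$. This defines
$$\chi_I:T_{\mathcal C}(I)\to\mathrm{Map}_{\mathrm{coalg}}(\mathbf 1,\underline I).$$
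The target is discrete by Lemma 2.1.

**Theorem B.** *Let $\mathcal C$ be a tensor category.*

1. *$T_{\mathcal C}$ is pro-representable if and only if $\chi_I$ is bijective for every nonempty set $I$. It is then represented by $\Pi(\mathcal C)$.*
2. *The restriction of $T_{\mathcal C}$ to finite groupoids is pro-representable if and only if $\chi_{\{0,1\}}$ is bijective.*
3. *These conditions hold if $\mathcal C$ has a zero object. They also hold if $\mathcal C$ is a good 2-ring.*

Section 4 shows that the condition in (1) is strictly weaker than goodness and strictly stronger than the condition in (2). For stable $\mathcal C$, the profinite completion of $\Pi(\mathcal C)$ is Mathew's weak Galois groupoid, by the comparison in [K].

Let $G_{\mathrm{et}}$ be the étale stack associated with the constant presheaf $G$. Thus $(B\Gamma)_{\mathrm{et}}(X)$ is the groupoid of étale $\Gamma$-torsors on $X$. The *étale fundamental pro-groupoid* $\Pi_1^{\mathrm{et}}(X)$ is the pro-groupoid representing $G\mapsto G_{\mathrm{et}}(X)$. For a connected locally noetherian scheme, it corresponds to the uncompleted fundamental pro-group of [AM].

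**Theorem C.** *For every scheme or algebraic stack $X$,*
$$T_{\mathrm{QCoh}(X)}(G)\simeq G_{\mathrm{et}}(X)\simeq T_{D_{\mathrm{qc}}(X)}(G)$$
*naturally in $G\in\mathrm{Gpd}$. Here $\mathrm{QCoh}(X)$ is the abelian category and $D_{\mathrm{qc}}(X)$ is the ∞-category of unbounded complexes. For every connective $E_\infty$-ring $R$, with $\mathrm{Mod}_R$ its ∞-category of all module spectra,*
$$T_{\mathrm{Mod}_R}(G)\simeq G_{\mathrm{et}}(\operatorname{Spec}\pi_0R).$$
*Hence $\Pi$ is $\Pi_1^{\mathrm{et}}(X)$, respectively $\Pi_1^{\mathrm{et}}(\operatorname{Spec}\pi_0R)$.*

Corollary 5.4 uses this to answer the question of [CJF].

These results concern 1-groupoids. They do not subsume Keidar's results for higher homotopy types, where some hypothesis is necessary (Example 4.6).

## 2. Reduction to an ordinary cartesian category

Let $\mathcal A$ be the ∞-category of cocommutative coalgebras in $\mathcal C$. It is presentable [Ell, §3.1]. The forgetful functor $\mathcal A\to\mathcal C$ is conservative, preserves colimits, and sends finite products to tensor products [HA, §§3.2.2, 3.2.4, dualized]. Hence $\mathcal A$ is cartesian closed, with terminal object $\mathbf 1$, and $I\mapsto\underline I$ preserves finite products. We write $\iota_i:\mathbf 1\to\underline I$ for the coprojections and $2=\{0,1\}$.

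We use the following description of $T_{\mathcal C}$, proved in [K, §2.2]; see [CJF, §3] for its origin in the case of 2-rings. Restriction to representable functors identifies $T_{\mathcal C}(G)$ with the space of *$G$-torsors*. These are the functors $P:G^{\mathrm{op}}\to\mathcal A$ such that:

* **(T1)** $\operatorname{colim}P\to\mathbf 1$ is an equivalence;
* **(T2)** for all objects $s,t$, the map $P(s)\times\underline{\mathrm{Hom}(t,s)}\to P(s)\times P(t)$, $(p,g)\mapsto(p,pg)$, is an equivalence.

In particular $T_{\mathcal A}\simeq T_{\mathcal C}$. A torsor under a set $I$ is a family of subterminal objects $e_i$ with $e_i\times e_j=0$ for $i\neq j$ and $\coprod e_i=\mathbf 1$, that is, a partition.

The functor $T_{\mathcal C}$ preserves finite products, because $\mathrm{Fun}(G\times H,\mathcal S)\simeq\mathrm{Fun}(G,\mathcal S)\otimes\mathrm{Fun}(H,\mathcal S)$ is a coproduct of tensor categories.

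Let $\mathcal E\subset\mathcal A$ consist of the $0$-truncated objects, those $Y$ for which every $\mathrm{Map}(X,Y)$ is discrete. It is an ordinary presentable category, reflective in $\mathcal A$ [HTT, §5.5.6]. It is an exponential ideal, so it is cartesian closed and the reflection $\mathcal A\to\mathcal E$ preserves finite products. For a 2-ring, $\mathcal E=\mathcal A$.

**Lemma 2.1.** *Every $\underline I$ and every value of a torsor lies in $\mathcal E$. The reflection induces an equivalence $T_{\mathcal A}\simeq T_{\mathcal E}$.*

*Proof.* The initial object is subterminal because $0\times0=0$. Every nonempty set is a retract of a Boolean ring $B$, so it suffices to treat $\underline B$.

We use the familiar argument that Frobenius kills higher homotopy groups. The space $Y=\mathrm{Map}(X,\underline B)$ is a ring object in spaces. For $n\ge1$, multiplication induces a homomorphism $m:\pi_n(Y,0)^2\to\pi_n(Y,0)$. It vanishes on both factors, since $0b=b0=0$, so $m=0$. But $b^2=b$ gives $m(a,a)=a$. Thus $\pi_n(Y,0)=0$, and by translation $Y$ is discrete.

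If $P$ is a torsor, (T2) shows that $\mathrm{Map}(X,P(s))$ is empty or equivalent to $\mathrm{Map}(X,\underline{\mathrm{Aut}(s)})$. So $P(s)\in\mathcal E$.

For a functor $P:G^{\mathrm{op}}\to\mathcal E$, condition (T2) now means the same in $\mathcal E$ and in $\mathcal A$. Assume it, and let $L$ be the colimit of $P$ in $\mathcal A$. The projection
$$P(s)\times L\simeq\operatorname*{colim}_t\,P(s)\times\underline{\mathrm{Hom}(t,s)}\longrightarrow P(s)$$
is an equivalence, since a representable presheaf has contractible colimit. Taking the colimit over $s$ shows that $L\times L\to L$ is an equivalence. So $L$ is subterminal and is also the colimit in $\mathcal E$. Hence (T1) too means the same in both categories. ∎

From now on we write $T=T_{\mathcal C}$. Thus $T(G)$ is the groupoid of functors $\mathrm{Fun}(G,\mathrm{Set})\to\mathcal E$ preserving colimits and finite products.

## 3. Proof of Theorem A

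We use a Čech construction, as in the theory of topoi [AM, D]. Colimits in $\mathcal E$ need not be stable under pullback, so the required exactness must come from cartesian closedness alone. Formulas with variables refer to generalized elements.

### 3.1. Constant objects

The functor $I\mapsto\underline I$ need not be left exact, but it becomes so after changing one value. This is related to Trnková's theorem that set functors preserve nonempty finite intersections [Tr].

Let $Z\subset\mathbf 1$ be the equalizer of $\iota_0,\iota_1:\mathbf 1\to\underline2$. Call $X$ *thin* if it maps to $Z$. For thin $X$, the two coprojections $X\to X\sqcup X\cong X\times\underline2$ agree, so any two parallel maps out of $X$ agree. We may therefore define a functor $K:\mathrm{Set}\to\mathcal E$ by
$$K\emptyset=Z,\qquad KI=\underline I\quad(I\ne\emptyset).$$
There is a natural map $\underline I\to KI$.

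**Lemma 3.1.** *$K$ preserves finite limits and filtered colimits.*

*Proof.* A filtered diagram of sets is either constantly empty or cofinally nonempty. This gives the second claim.

For the first, we show that $h=\mathrm{Hom}(X,K-)$ is left exact for each $X$. If $X$ is thin, every $h(I)$ is a singleton. Otherwise $h(I)=\mathrm{Hom}(X,\underline I)$ for all $I$, including $\emptyset$, so $h$ preserves finite products.

In this second case, let $i:J\to I$ be the equalizer of $f,g:I\to I'$, and let $x\in h(I)$ satisfy $fx=gx$.

Suppose $J=\emptyset$, and let $\mathrm{eq}:I'\times I'\to2$ be the characteristic function of the diagonal. Then $\iota_1=\mathrm{eq}(fx,fx)=\mathrm{eq}(fx,gx)=\iota_0$ on $X$, so $X$ is thin. Thus no such $x$ exists, as required.

Suppose $J\neq\emptyset$, and choose a retraction $r:I\to J$. Define $q:I\times I'\times I'\to I$ by $q(s,a,b)=s$ if $a=b$, and $q(s,a,b)=ir(s)$ otherwise. Then $q(s,fs,fs)=s$ and $q(s,fs,gs)=ir(s)$ for all $s\in I$. Since $h$ preserves products, it preserves these identities. So
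$$x=q(x,fx,fx)=q(x,fx,gx)=irx.$$
As $h(i)$ is split injective, it is the equalizer of $h(f)$ and $h(g)$. ∎

### 3.2. Covers

Let $|U|$ be the coequalizer of the projections $U\times U\rightrightarrows U$. Call $U$ a *cover* if $|U|=\mathbf 1$. For a cover $U$ and any $X$, the diagram
$$U\times U\times X\rightrightarrows U\times X\to X\tag{1}$$
is a coequalizer.

**Lemma 3.2.**

1. *An object receiving a map from a cover is a cover.*
2. *$U$ is a cover if and only if $U\times-$ is conservative. Hence covers are closed under finite products.*
3. *There is a set of covers such that every cover receives a map from one of them.*

*Proof.* The diagram $U\times U^2\rightrightarrows U\times U\to U$ is a split coequalizer, with splittings $w\mapsto(w,w)$ and $(w,u)\mapsto(w,u,w)$. So $U\times|U|\to U$ is invertible. Passing to coequalizers shows that $|U|\times|U|\to|U|$ is invertible. Thus $|U|$ is subterminal, and $U$ is a cover as soon as there is a map $\mathbf 1\to|U|$. This proves part 1.

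If $U$ is a cover, then $U\times-$ is conservative by diagram (1). Conversely, $U\times-$ always inverts $|U|\to\mathbf 1$. This proves part 2.

Choose $\lambda$ such that $\mathcal E$ is locally $\lambda$-presentable and $\mathbf 1$ is $\lambda$-presentable. Write a cover $U$ as a $\lambda$-filtered colimit of $\lambda$-presentable objects $U_j$. By cartesian closedness, $|-|$ preserves filtered colimits, so $\mathbf 1=\operatorname{colim}|U_j|$. Hence $\mathbf 1$ maps to some $|U_j|$, and that $U_j$ is a cover. ∎

### 3.3. The pro-groupoid

Let $G$ be a groupoid with objects $G_0$ and arrows $G_1$. By Lemma 3.1, $KG=(KG_1\rightrightarrows KG_0)$ is a groupoid internal to $\mathcal E$. For a cover $U$, let $H(U,G)$ be the groupoid of internal functors $(U\times U\rightrightarrows U)\to KG$.

Explicitly, an object is a *cocycle*: a pair of maps $x:U\to KG_0$ and $c:U\times U\to KG_1$ with
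$$c(u,v):x(v)\to x(u),\qquad c(u,v)c(v,w)=c(u,w).$$
A morphism $(x,c)\to(x',c')$ is a map $\theta:U\to KG_1$ with $\theta(u):x(u)\to x'(u)$ and $\theta(u)c(u,v)=c'(u,v)\theta(v)$.

The pullbacks of a cocycle along two maps $f,g:V\to U$ are canonically isomorphic through $c(f,g)$. These isomorphisms are transitive and compatible with further pullback. So $H(-,G)$ is a contravariant pseudofunctor on the *preorder* of covers, where $V\le U$ means that a map $V\to U$ exists. By Lemma 3.2, this preorder is cofiltered and has a small coinitial subset. Put
$$\widehat T(G)=\operatorname*{colim}_U H(U,G).$$

**Proposition 3.3.** *$\widehat T$ is pro-representable.*

*Proof.* The standard model for a 2-fibre product of groupoids is built from finite limits of the sets of objects and arrows. So $G\mapsto KG$ preserves 2-fibre products and the terminal object. Hence each $H(U,-)$ is left exact, and so is their filtered colimit $\widehat T$.

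Choose an uncountable regular cardinal $\kappa$ such that $U$, $U^2$ and $U^3$ are $\kappa$-presentable for all $U$ in the small coinitial set. By Lemma 3.1, $\widehat T$ preserves $\kappa$-filtered colimits. It is therefore left Kan extended from the $\kappa$-small groupoids. These form an essentially small subcategory closed under finite limits. A left exact functor on such a category is a small filtered colimit of corepresentables [HTT, 5.3.5.4], and left Kan extension preserves this property. ∎

Define $\Pi(\mathcal C)$ to be the pro-groupoid representing $\widehat T$.

### 3.4. Comparison with torsors

Let $U_G\in\mathrm{Fun}(G,\mathrm{Set})$ send an object $y$ to the set of all arrows with target $y$. It is a cover, and it carries the cocycle
$$x(a)=\mathrm{source}(a),\qquad c(a,b)=a^{-1}b.$$
Any $\alpha\in T(G)$ preserves covers, finite products and constant objects. Applying $\alpha$, followed by the maps $\underline I\to KI$, gives a cocycle on $\alpha(U_G)$. This defines
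$$\eta_G:T(G)\to\widehat T(G).$$

The construction is natural in $G$. A functor $\phi:G\to G'$ gives a map of covers $U_G\to\phi^*U_{G'}$, $a\mapsto\phi(a)$, strictly compatible with the cocycles and with composition of functors. Compatibility with a natural isomorphism $\nu:\phi\Rightarrow\psi$ is the identity $\psi(a)^{-1}\nu_y\phi(a)=\nu_s$ for $a:s\to y$.

For a set $I$, diagram (1) gives $H(U,I)=\mathrm{Hom}(\mathbf 1,KI)$. So $\eta_I=\chi_I$ when $I\ne\emptyset$.

**Proposition 3.4.** *$\eta_{B\Gamma}$ is an equivalence for every group $\Gamma$.*

*Proof.* Let $P$ be a right $\underline\Gamma$-object satisfying (T2). Then $|P|=P/\Gamma$, so $P$ is a torsor exactly when it is a cover. For $p,q\in P$, write $p^{-1}q\in\underline\Gamma$ for the unique element carrying $p$ to $q$. Then $\eta(P)$ is the cocycle $p^{-1}q$ on the cover $P$.

Fix a cover $U$. Let $T_U$ be the groupoid whose objects are torsors $P$ equipped with a map $\sigma:U\to P$, and whose morphisms are all isomorphisms of torsors. Define $T_U\to H(U,B\Gamma)$ on objects and morphisms by
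$$c(u,v)=\sigma(u)^{-1}\sigma(v),\qquad \theta_f(u)=\sigma'(u)^{-1}f(\sigma(u)).$$
We claim that this is an equivalence.

Given a morphism of cocycles $\theta:c\to c'$, consider
$$U\times P\to P',\qquad(u,p)\mapsto\sigma'(u)\,\theta(u)\,(\sigma(u)^{-1}p).$$
It is independent of $u$ because $\theta(u)c(u,v)=c'(u,v)\theta(v)$. By diagram (1), it descends uniquely to an equivariant map $P\to P'$. This construction respects composition and is inverse to $f\mapsto\theta_f$. So the functor is fully faithful.

Given a cocycle $c$, let $P$ be the coequalizer of
$$U\times U\times\underline\Gamma\rightrightarrows U\times\underline\Gamma,\qquad(u,v,g)\mapsto(v,g),\ \ (u,c(u,v)g).$$
Write $[v,g]$ for the image of $(v,g)$. Right multiplication gives an action on $P$. Since $U\times-$ preserves coequalizers, the formulas
$$(w,[v,g])\mapsto(w,c(w,v)g),\qquad(w,g)\mapsto(w,[w,g])$$
define inverse equivariant isomorphisms $U\times P\cong U\times\underline\Gamma$ over $U$. So the map in (T2) becomes invertible after multiplying by $U$, and is invertible by Lemma 3.2. The map $\sigma(u)=[u,1]$ shows that $P$ is a cover, and $\sigma(v)=\sigma(u)c(u,v)$. This proves the claim.

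Each $T_U\to T(B\Gamma)$ is fully faithful, and a torsor $P$ lies in the image for $U=P$. Hence $\operatorname{colim}_UT_U\simeq T(B\Gamma)$. The colimit of the equivalences above is $\eta_{B\Gamma}$. ∎

**Lemma 3.5.**

1. *If $G\neq\emptyset$ and $I=\pi_0G$, then $G\to I$ is a retract of the projection $I\times B\Gamma\to I$ for some group $\Gamma$.*
2. *A map between left exact functors on $\mathrm{Gpd}$ that is an equivalence on every $B\Gamma$ is an equivalence.*

*Proof.* For part 1, write $G\simeq\coprod_{i\in I}B\Gamma_i$ and take $\Gamma=\prod_i\Gamma_i$.

In part 2, the map is an equivalence on the set $\Gamma=*\times_{B\Gamma}*$. Every nonempty set is a retract of a group, and $\emptyset$ is the fibre product of the two points of $2$. So the map is an equivalence on all sets, and part 1 finishes the proof. ∎

**Lemma 3.6.** *The restriction of $T$ to sets is pro-representable.*

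*Proof.* Consider the partitions $J$ with nonzero pieces, viewed as sets of subobjects of $\mathbf 1$. They form a set, since $\mathcal E$ is well-powered. They are cofiltered under refinement: a common refinement consists of the nonzero pairwise products.

A function $f:J\to I$ gives the partition $e_i=\coprod_{f(j)=i}j$. The resulting map $\mathrm{Hom}(J,I)\to T(I)$ is injective, since in a cartesian closed category a nonzero object cannot map to $e_i\times e_{i'}=0$. Every partition arises in this way from its set of nonzero pieces. Thus $T(I)=\operatorname{colim}_J\mathrm{Hom}(J,I)$. ∎

Call the representing pro-set $\mathrm{Comp}(\mathcal C)$. The restriction of $\eta$ to sets defines the map $\Pi(\mathcal C)\to\mathrm{Comp}(\mathcal C)$.

*Proof of Theorem A.* We must show that the square
$$\begin{array}{ccc}T(G)&\xrightarrow{\ \eta\ }&\widehat T(G)\\ \downarrow&&\downarrow\\ T(\pi_0G)&\xrightarrow{\ \eta\ }&\widehat T(\pi_0G)\end{array}\tag{2}$$
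is cartesian. This is trivial for $G=\emptyset$. For $G=I\times B\Gamma$, it follows from Proposition 3.4, since both functors preserve finite products. A retract of a cartesian square is cartesian, so Lemma 3.5(1) gives the general case. ∎

## 4. Proof of Theorem B, and examples

*Proof of (1).* If $T$ is pro-representable, it is left exact. Then $\eta$ is an equivalence by Proposition 3.4 and Lemma 3.5(2). In particular $\chi_I$ is bijective for $I\ne\emptyset$.

Conversely, suppose $\eta_I$ is bijective for all nonempty $I$. Both $T$ and $\widehat T$ are left exact on sets, so $\eta_\emptyset$ is also bijective. The cartesian square (2) now gives $T\simeq\widehat T$. ∎

*Proof of (2).* Suppose $T$ is pro-representable on finite groupoids. Then it preserves the fibre product $2=*\times_{B(\mathbb Z/2)}*$, so $\eta_2$ is bijective by Proposition 3.4.

Conversely, suppose $\eta_2$ is bijective. Nonempty finite sets are retracts of powers of $2$, and $\emptyset$ is handled as before. So $\eta$ is bijective on finite sets. By square (2), $T$ agrees with the left exact functor $\widehat T$ on finite groupoids. It is therefore pro-representable there. ∎

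For (3), first note that **if $Z=0$, then every $\chi_I$ is injective.** Indeed, if $\chi_I(e)=\chi_I(e')$, then $e_i\times e'_j$ is thin for $i\ne j$, hence initial. So $e_i=e_i\times e'_i=e'_i$.

*Proof of (3) for good 2-rings.* Disjointness gives $Z=0$. Given $x:\mathbf 1\to\underline I$, let $e_i\subset\mathbf 1$ be the pullback of $\iota_i$ along $x$. These objects are pairwise disjoint, and stability gives $\coprod e_i=\mathbf 1$. Then $\chi_I(e)=x$. ∎

The case of a zero object uses the following lemma, which holds for every $\mathcal C$.

**Lemma 4.1.** *Two maps $x,y:\mathbf 1\to\underline I$ in $\mathcal E$ that are homotopic in $\mathcal C$ are equal.*

*Proof.* Put $b=\mathrm{eq}(x,y):\mathbf 1\to\underline2$. In $\mathcal C$, it is homotopic to $\mathrm{eq}(x,x)=\iota_1$. So the idempotent endomorphism $b\wedge-$ of $\underline2$ in $\mathcal E$ is homotopic in $\mathcal C$ to the identity. By conservativity it is invertible in $\mathcal E$, so it is the identity. Hence $b=b\wedge\iota_1=\iota_1$.

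Define $q:2\times I\times I\to I$ by $q(0,i,k)=i$ and $q(1,i,k)=k$. Then $q(\mathrm{eq}(i,k),i,k)=i$ for all $i,k$. So $x=q(b,x,y)=q(\iota_1,x,y)=y$. ∎

*Proof of (3) when $\mathcal C$ has a zero object.* Let $p_i:\underline I\to\mathbf 1$ be the map in $\mathcal C$ that is the identity on the $i$th summand and zero on the others. Write $\delta$ and $\varepsilon$ for comultiplications and counits. Equations below are in the homotopy category of $\mathcal C$.

The counit of $Z$ satisfies $\iota_0\varepsilon=\iota_1\varepsilon$. Composing with $p_0$ gives $\varepsilon=0$, so $\mathrm{id}_Z=(\varepsilon\otimes\mathrm{id})\delta=0$. Hence $Z=0$ and $\chi_I$ is injective.

Now let $x:\mathbf 1\to\underline I$ be a coalgebra map, and put $a_i=p_ix:\mathbf 1\to\mathbf 1$.

*The maps $a_i$ are split idempotents.* Let $b_i:\mathbf 1\to\underline2$ be $x$ followed by the characteristic function of $i$. The idempotent $b_i\wedge-$ fixes $\iota_0$, and it splits in the ordinary category $\mathcal E_{\mathbf 1/}$. The cofibre functor $\mathcal E_{\mathbf 1/}\to\mathcal C$ sends $(\underline2,\iota_0)$ to $\mathbf 1$ and sends $b_i\wedge-$ to $a_i$. We obtain maps
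$$\mathbf 1\xrightarrow{r_i}e_i\xrightarrow{j_i}\mathbf 1,\qquad j_ir_i=a_i,\quad r_ij_i=\mathrm{id}.$$

*The $e_i$ decompose the unit.* Applying $p_i\otimes\mathrm{id}$ to $x\otimes x=\delta x$ gives $xa_i=\iota_ia_i$. Hence
$$xj_i=\iota_ij_i,\qquad a_ka_i=0\quad(k\ne i).\tag{3}$$
Define $j=(j_i):\coprod e_i\to\mathbf 1$ and $r=(\coprod r_i)\circ x:\mathbf 1\to\coprod e_i$. The first equation in (3) gives $rj=\mathrm{id}$.

Define $m:\underline I\otimes\underline I\to\mathbf 1$ by $m(\iota_i\otimes\mathrm{id})=p_i$. Checking on each summand gives $m\delta=\varepsilon$ and $j\circ\coprod r_i=m(\mathrm{id}\otimes x)$. Therefore
$$jr=m(x\otimes x)=m\delta x=\varepsilon x=\mathrm{id}.$$

*They form a partition.* For $k\ne i$, we have $a_i\otimes a_k=a_ka_i=0$, so $e_i\otimes e_k=0$. Tensoring $\coprod_k e_k\simeq\mathbf 1$ with $e_i$ shows that $\mathrm{id}\otimes j_i:e_i\otimes e_i\to e_i$ is an equivalence. Such an idempotent object has a unique cocommutative coalgebra structure with counit $j_i$, by [HA, 4.8.2.9] applied to $\mathcal C^{\mathrm{op}}$. So $e=(e_i)$ is a partition.

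By (3), $\chi_I(e)$ and $x$ are homotopic in $\mathcal C$. By Lemma 4.1 they are equal. ∎

**Remark 4.2.** Each of the next three examples is a full subcategory of a cartesian closed presentable category, closed under colimits and finite products. In each case we list a strong generating set of presentable objects. So each is a cartesian 2-ring, and $\mathcal E=\mathcal C$.

**Example 4.3 (the fibre product in Theorem A is needed).** Let $\mathcal C\subset\mathrm{Set}^2$ consist of the pairs of sets that are both empty or both nonempty. It is generated by $(*,*)$. This is the category of rectangular bands, one of Johnstone's collapsed toposes [J]; see also [Ga].

The only subterminal objects are $0$ and $\mathbf 1$, so $\mathrm{Comp}(\mathcal C)$ is a point. Every cover has a global point, so $\widehat T(G)=H(\mathbf 1,G)=G\times G$, and $\Pi(\mathcal C)$ is two points. Theorem A gives $T(G)=G\times_{\pi_0G}G$. This is not pro-representable, because $\chi_2$ maps a two-element set to a four-element set.

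**Example 4.4 (goodness is not necessary).** Let $\mathcal C$ consist of the $\mathbb Z/2$-sets that are empty or have a fixed point. It is generated by $*$ and $X=*\sqcup\mathbb Z/2$. The source and target of $\chi_I$ are both $I$, so $T$ is pro-representable.

Consider the map $X\to\underline2$ separating the two orbits. The pullbacks in $\mathcal C$ of the two summands are $*$ and $\emptyset$, whose coproduct is not $X$. So $\mathcal C$ is not good.

**Example 4.5 (the two criteria differ).** Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Let $\mathcal C\subset\mathrm{Set}^{\mathbb N}\times\{0<1\}$ consist of the pairs $(X,v)$ such that $v=1$ implies $\{n:X_n\ne\emptyset\}\in\mathcal U$. It is generated by its subterminal objects.

For $I\neq\emptyset$, the map $\chi_I$ is the inclusion into $I^{\mathbb N}$ of the functions that are constant on some member of $\mathcal U$. It is bijective for finite $I$ but not for $I=\mathbb N$. So $T$ is pro-representable on finite groupoids but not on all groupoids.

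**Example 4.6 (no unconditional extension to 2-types).** Extend the definition of $T$ to spaces, and take $\mathcal C=D(\mathbb Q)$ and $Y=B^2(\mathbb Z/2)$. Since $\Omega Y$ is rationally acyclic, $\mathrm{Fun}(Y,\mathcal C)\simeq\mathcal C$, so $T(Y)$ is contractible. But $T(\Omega Y)=T(B(\mathbb Z/2))$ is not contractible, as the trivial torsor has a nontrivial automorphism. Hence no pro-space represents $T$ even on connected 2-types.

## 5. Proof of Theorem C

By (T2), a $\Gamma$-torsor $P$ is trivial as soon as there is a coalgebra map $\mathbf 1\to P$. The main task is to construct such a map étale locally. For infinite $\Gamma$, the module $P$ is generally not dualizable, so the usual arguments for finite Galois extensions do not apply.

### 5.1. Ordinary modules

We use the nonunital multiplication carried by a coseparable coalgebra; compare [BKW].

**Proposition 5.1.** *Let $R$ be a commutative ring and $\Gamma$ a group. Every $\Gamma$-torsor $P$ in the abelian category of $R$-modules is étale locally trivial.*

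*Proof.* We seek a grouplike element, that is, $x\in P$ with $\delta x=x\otimes x$ and $\varepsilon x=1$. Tensor products commute with filtered colimits, so a grouplike over a strict henselization is defined over some étale neighbourhood. We may therefore assume that $R$ is strictly henselian, with separably closed residue field $k$.

*Step 1: the residue field.* By (T1), $P_k\ne0$. So $P_k$ contains a finite-dimensional simple subcoalgebra $D$, whose dual is a finite field extension $k'/k$. The coalgebra $D\otimes_k k'$ has a grouplike, so $P_{k'}\cong k'[\Gamma]$.

Every subcoalgebra of $k'[\Gamma]$ is spanned by elements of $\Gamma$. Thus the dual algebra $k'\otimes_kk'$ of $D\otimes_k k'$ is a product of copies of $k'$. So $k'/k$ is separable, which forces $k'=k$. Hence $P_k\cong k[\Gamma]$ as a torsor.

*Step 2: an operator of finite rank.* By (T2), $P\otimes P$ is the direct sum of the images of the injections $(\mathrm{id}\otimes g)\delta$, for $g\in\Gamma$. Define $\mu:P\otimes P\to P$ by letting $\mu(\mathrm{id}\otimes g)\delta$ be the identity for $g=1$ and zero otherwise. Then
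$$\delta\mu=(\mathrm{id}\otimes\mu)(\delta\otimes\mathrm{id})=(\mu\otimes\mathrm{id})(\mathrm{id}\otimes\delta).\tag{4}$$
Indeed, by coassociativity all three maps send $(\mathrm{id}\otimes g)\delta y$ to $\delta y$ if $g=1$, and to zero otherwise.

Choose $z\in P$ lifting the basis element $1\in k[\Gamma]$, and put $L=\mu(z\otimes-)$. Its reduction is the projection of $k[\Gamma]$ onto the line $k\cdot1$.

Write $\delta z=\sum_{i=1}^nz_i\otimes z_i'$. Applying $\mathrm{id}\otimes\varepsilon$ to the first equality in (4) gives
$$Ly=\sum_{i=1}^n\varepsilon\mu(z_i'\otimes y)\,z_i.$$
So $L=ab$ for maps $b:P\to R^n$ and $a:R^n\to P$. The last expression in (4), together with cocommutativity, gives
$$\delta L=(L\otimes\mathrm{id})\delta=(\mathrm{id}\otimes L)\delta.\tag{5}$$

*Step 3: Hensel's lemma.* Let $f(t)$ be the characteristic polynomial of $ba$. Then $Lf(L)=af(ba)b=0$. Over $k$, the maps $ab$ and $ba$ have the same nonzero eigenvalues with multiplicity, so $f$ reduces to $t^{n-1}(t-1)$. Hensel's lemma gives
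$$tf(t)=(t-\lambda)q(t),$$
where $\lambda$ reduces to $1$ and $q$ reduces to $t^n$. In particular $q(0)=0$ and $q(\lambda)$ is a unit.

Since $(L-\lambda)q(L)=0$, the operator $E=q(L)/q(\lambda)$ is idempotent. It factors through $R^n$, so $EP$ is finitely generated projective. Its reduction has rank one, so $EP$ is free on one generator $y$.

By (5), $\delta E=(E\otimes E)\delta$. Hence $\delta y=r\,y\otimes y$ for some $r\in R$. The counit axiom gives $r\varepsilon(y)=1$, and $ry$ is grouplike. ∎

### 5.2. Module spectra

Let $R$ be a connective $E_\infty$-ring and $P$ a $\Gamma$-torsor in $\mathrm{Mod}_R$. We regard $P$ as a right $R[\Gamma]$-module. Tensor products in this subsection are derived, and gradings are homological.

**Proposition 5.2.** *$P$ is perfect over $R[\Gamma]$, and it is connective.*

*Proof.* *Step 1: perfectness.* The argument is in the spirit of Rognes's proof that Galois extensions are dualizable [R, Proposition 6.2.1].

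Let $P^\circ$ be $P$ with the left action $gp=pg^{-1}$. For a left $R[\Gamma]$-module $M$, put $\alpha(M)=P\otimes_{R[\Gamma]}M$. The division map $(p,q)\mapsto p^{-1}q$ is a bi-equivariant map $P^\circ\times P\to\underline\Gamma$ in the ordinary category $\mathcal E$. It therefore gives a bimodule map $P^\circ\otimes_RP\to R[\Gamma]$, and hence a natural map of left modules
$$\rho_M:P^\circ\otimes_R\alpha(M)\to M.$$
The diagonal of $P$ and (T1) give
$$\nu:R\simeq P_{h\Gamma}\to(P\otimes_RP)_{h\Gamma}=\alpha(P^\circ).$$

The composite $\phi=\rho_{P^\circ}(\mathrm{id}\otimes\nu):P^\circ\to P^\circ$ is constructed using products and colimits in $\mathcal A$. So it underlies an equivariant coalgebra endomorphism of $P$. Any such endomorphism is invertible, because each $\mathrm{Hom}_{\mathcal E}(X,P)$ is empty or a principal homogeneous set under $\mathrm{Hom}_{\mathcal E}(X,\underline\Gamma)$.

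Write $P^\circ$ as a filtered colimit of perfect modules $M_j$. Since $R$ is compact, $\nu$ factors through some $\alpha(M_j)$. By naturality of $\rho$, the equivalence $\phi$ factors through $M_j$. Thus $P^\circ$ is a retract of $M_j$, and $P$ is perfect.

*Step 2: reduction to a noetherian ring.* Put $Q=P\otimes_R\pi_0R$. By (T2), there is an equivalence of perfect $(\pi_0R)[\Gamma\times\Gamma]$-complexes
$$Q\otimes_{\pi_0R}Q\simeq\mathrm{Ind}_\Gamma^{\Gamma\times\Gamma}Q,$$
where $\Gamma$ is embedded diagonally.

Perfect complexes, and equivalences between them, descend along filtered colimits of rings. So there are a finitely generated subring $R_0\subset\pi_0R$ and a perfect complex $Q_0$ over $\Lambda=R_0[\Gamma]$ such that
$$Q_0\otimes_{R_0}\pi_0R\simeq Q,\qquad Q_0\otimes_{R_0}Q_0\simeq\mathrm{Ind}_\Gamma^{\Gamma\times\Gamma}Q_0.\tag{6}$$

*Step 3: the fibres.* Let $k$ be a residue field of $R_0$. For an ordinary left $k[\Gamma]$-module $M$, put $\beta(M)=Q_0\otimes_\Lambda M$. By (6),
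$$\beta(M)\otimes_k\beta(M)\simeq\beta(M\otimes_kM).$$
So $H_n\beta(M)\ne0$ implies $H_{2n}\beta(M\otimes_k M)\ne0$. Since $Q_0$ is perfect, the degrees of nonzero homology are bounded independently of $M$. Iterating forces $n=0$. Thus the perfect complex $Q_0\otimes_{R_0}k$ has Tor-amplitude $[0,0]$. It is therefore a finitely generated projective $k[\Gamma]$-module in degree zero.

*Step 4: connectivity.* Let $N=\mathrm{RHom}_\Lambda(Q_0,\Lambda)$. By Step 3, each fibre $N\otimes_{R_0}k$ is projective in degree zero. We may assume $N\neq0$. Let $n$ be the largest integer for which
$$\Phi(M)=H_n(M\otimes_\Lambda N)$$
is a nonzero functor of ordinary right $\Lambda$-modules. This functor is $R_0$-linear and commutes with localization. It is left exact by maximality of $n$.

Choose $M$ with $\Phi(M)\ne0$. As $R_0$ is noetherian, $\Phi(M)$ has an associated prime $\mathfrak p=(s_1,\dots,s_r)$. Let $M'$ be the kernel of $(s_i):M_{\mathfrak p}\to M_{\mathfrak p}^r$. Then
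$$\Phi(M')=\ker\big(\Phi(M)_{\mathfrak p}\to\Phi(M)_{\mathfrak p}^r\big)\ne0.$$
But $M'$ is a $k(\mathfrak p)[\Gamma]$-module, so $M'\otimes_\Lambda N$ is concentrated in degree zero. Hence $n=0$.

Thus $N$ has Tor-amplitude in degrees $\le0$. Being perfect, it is represented by a finite complex of finitely generated projectives in degrees $\le0$. Dualizing shows that $Q_0$ is connective, and hence so is $Q$.

Finally, $P$ is bounded below by Step 1, and tensoring with $\pi_0R$ preserves its lowest nonzero homotopy group. So $P$ is connective. ∎

**Proposition 5.3.** *$P$ is étale locally trivial.*

*Proof.* On connective modules, $\pi_0$ preserves colimits and tensor products. So $\pi_0P$ is a torsor in ordinary $\pi_0R$-modules. Étale $\pi_0R$-algebras lift uniquely to étale $R$-algebras [HA, 7.5.0.6]. By Proposition 5.1, we may therefore assume that $\pi_0P$ has a grouplike element $x$.

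Then $x:R\to P$ is a map of coalgebras in the homotopy category. By (T2), the formula $g\mapsto xg$ defines an isomorphism $\psi:R[\Gamma]\to P$ of coalgebras in the homotopy category. It remains to produce a coherent coalgebra map $R\to P$.

Let $\mathcal C_0\subset\mathrm{Mod}_R$ be the thick subcategory generated by the $P^{\otimes n}$ for $n\geq 0$. Then $\mathcal D=\mathrm{Ind}(\mathcal C_0^{\mathrm{op}})$ is a stable tensor category in which $P$ is a commutative algebra. Let $e:P\to R$ be $\psi^{-1}$ followed by projection to the summand indexed by $1\in\Gamma$. It is an idempotent in the ring $\pi_0\mathrm{Map}_{\mathcal D}(\mathbf 1,P)$.

The localization $P\to P[e^{-1}]$ is a map of commutative algebras in $\mathcal D$. Its target is the summand cut out by $e$, so it lies in $\mathcal C_0^{\mathrm{op}}$. In $\mathrm{Mod}_R$, this is a coalgebra map $P'\to P$ whose underlying map is identified by $\psi$ with $R\cdot1\to R[\Gamma]$. The counit $P'\to R$ is therefore an equivalence of coalgebras. Its inverse gives the required map $R\to P$. ∎

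### 5.3. Conclusion

*Proof of Theorem C.* Let $\mathcal C_R$ denote either the abelian category of modules over an ordinary ring $R$, or $\mathrm{Mod}_R$ for a connective $E_\infty$-ring $R$. In both cases $R\mapsto\mathcal C_R$ satisfies étale descent [SAG, Appendix D]. The functor $\mathcal C\mapsto T_{\mathcal C}(G)$ preserves limits, so $R\mapsto T_{\mathcal C_R}(G)$ is an étale stack.

The evaluation functors give a map $G\to T_{\mathcal C_R}(G)$. It extends to a map
$$G_{\mathrm{et}}(\operatorname{Spec}\pi_0R)\to T_{\mathcal C_R}(G),\tag{7}$$
natural in $R$ and $G$. The source is left exact in $G$ because stackification is left exact. The target is left exact by Theorem B(3). By Lemma 3.5(2), it suffices to prove that (7) is an equivalence for $G=B\Gamma$.

By Propositions 5.1 and 5.3, the map of stacks is locally essentially surjective. The automorphism group of the trivial torsor is $\mathrm{Map}_{\mathrm{coalg}}(\mathbf 1,\underline\Gamma)$. By Theorem B(3), this is the set of $\Gamma$-indexed partitions of $R$. Such a partition is a family of orthogonal idempotents in $\pi_0R$, almost all zero, with sum $1$. Equivalently, it is a locally constant function $\operatorname{Spec}\pi_0R\to\Gamma$. So (7) induces an isomorphism on automorphism sheaves, and it is an equivalence.

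Now let $X$ be a scheme or an algebraic stack. Each of $\mathrm{QCoh}(X)$, $D_{\mathrm{qc}}(X)$ and $G_{\mathrm{et}}(X)$ is the limit of its values on the affine schemes smooth over $X$. Taking the limit of (7) completes the proof. ∎

**Corollary 5.4.**

1. *There is a commutative ring $R$ for which the functor $\pi_1$ of [CJF], applied to $R$-modules, is not represented by any profinite groupoid. So the answer to the question in [CJF, Remark 5.1.6] is no.*
2. *The answer is yes for noetherian normal domains.*
3. *For the ∞-category of spectra, $T_{\mathrm{Sp}}(G)\simeq G$ for every groupoid $G$.*

*Proof.* For (1), take $R=\mathbb C[x,y]/(xy(1-x-y))$, whose spectrum is a triangle of lines. Unwinding the triangle gives an infinite chain of lines. This is a connected, hence nontrivial, étale $\mathbb Z$-torsor. By Theorem C, $T(B\mathbb Z)$ has more than one isomorphism class. On the other hand, every map from a finite or profinite groupoid to $B\mathbb Z$ is isomorphic to the constant map.

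For (2), the étale fundamental pro-group of a connected noetherian normal scheme is profinite [AM, Theorem 11.1]. Apply Theorem C.

For (3), apply Theorem C to the sphere spectrum. The pro-groupoid $\Pi_1^{\mathrm{et}}(\operatorname{Spec}\mathbb Z)$ is profinite as in (2), and it is trivial by Minkowski's theorem. ∎

## References

* [AM] M. Artin, B. Mazur, *Étale Homotopy*, Lecture Notes in Math. 100, 1969.
* [B] M. Brandenburg, *Tensor categorical foundations of algebraic geometry*, arXiv:1410.1716.
* [BKW] T. Brzeziński, L. Kadison, R. Wisbauer, *On coseparable and biseparable corings*, in *Hopf Algebras in Noncommutative Geometry and Physics*, 2005.
* [CJF] A. Chirvasitu, T. Johnson-Freyd, *The fundamental pro-groupoid of an affine 2-scheme*, Appl. Categ. Structures 21 (2013); arXiv:1105.3104.
* [D] E. J. Dubuc, *The fundamental progroupoid of a general topos*, arXiv:0706.1771.
* [Ell] J. Lurie, *Elliptic Cohomology I: Spectral Abelian Varieties*.
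* [Ga] R. Garner, *Cartesian closed varieties I: The classification theorem*, arXiv:2302.04402.
* [HA] J. Lurie, *Higher Algebra*, 2017.
* [HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, 2009.
* [J] P. T. Johnstone, *Collapsed toposes and cartesian closed varieties*, J. Algebra 129 (1990).
* [K] S. Keidar, *Representability of Galois extensions*, arXiv:2611.19411.
* [M] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016); arXiv:1404.2156.
* [R] J. Rognes, *Galois extensions of structured ring spectra*, Mem. Amer. Math. Soc. 192 (2008).
* [SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.
* [St] G. Stefanich, *Tannaka duality and 1-affineness*, arXiv:2311.04515.
* [Tr] V. Trnková, *Some properties of set functors*, Comment. Math. Univ. Carolinae 10 (1969).
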